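\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\def\P{{\mathcal P}}
\def\sp{\mathop{\rm sp}\nolimits}

\title{Star Unfolding Convex Polyhedra\\ via Quasigeodesic Arcs and Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the star unfolding of a convex polyhedron with respect to any simple quasigeodesic arc does not overlap. For geodesic arcs this was conjectured by Demaine and Lubiw. The same proof shows that each of the two sides of a closed convex curve star-unfolds without overlap, however many corners the curve has.
\end{abstract}

\section{Introduction}

A star unfolding flattens the surface $\P$ of a convex polyhedron by cutting along a source $Q\subset\P$, and along one shortest path from each vertex to $Q$. For a point source the construction is Alexandrov's, and Aronov and O'Rourke proved that it avoids overlap~\cite{AO}. Itoh, O'Rourke and V\^{\i}lcu replaced the point by a quasigeodesic loop, leaving one segment of the loop uncut, and asked how far the class of curves can be widened~\cite{IOV08,IOV10}.

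Demaine and Lubiw conjectured that every simple geodesic arc is an admissible source~\cite{DL}. The strongest results on this conjecture known to us are those of Kiazyk and Lubiw~\cite{KL}. They proved a special case that includes geodesic loops, and showed that in general the unfolding separates into at most two pieces, each free of overlap.

Here we prove the conjecture in full, and for quasigeodesic arcs as well. We also prove non-overlap for the reflex side of every closed convex curve, whereas the loop theorem allows a single reflex corner. Both results follow from one statement about disks that fit around a convex polygon (Theorems~\ref{thm:main} and~\ref{thm:curves}). For a general closed convex curve we unfold the two sides separately, and do not claim that they can be joined.

\paragraph{Quasigeodesics \& Convex Curves.}
All curves on $\P$ are simple and polygonal. An arc is \emph{quasigeodesic} if at each of its interior points the surface angle on each side is at most $\pi$. Nothing is required of its length or its endpoints. A \emph{quasigeodesic loop} is a closed curve meeting this condition at all points but one. A closed curve is \emph{convex} if the angles on one fixed side are at most $\pi$; the other side is its \emph{reflex side}.

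An unfolding \emph{does not overlap} if its development in the plane is injective on its interior. Boundary contact has to be allowed: if no shortest path arrives at an end of a geodesic arc, and that end is not a vertex, the two banks of the cut stay together there.

\paragraph{Borrowed Ideas.}
We fill each cut with a circular sector. Such sectors appear in~\cite{AO}, and they play the role of the curvature triangles of~\cite{IOV08}. Following a path in the cut locus while confining what lies ahead between two rays is the ``W-wedge'' method of~\cite{KL}; our fences extend those rays from a point source to a convex one. The projection in Lemma~\ref{lem:node} is the one familiar from Schur's form of Cauchy's arm lemma. The main new ingredient is Lemma~\ref{lem:half}.

\paragraph{Some Notation.}
A \emph{polyhedral disk} $M$ is a topological disk glued from finitely many planar polygons, with curvature $\omega(v)\ge0$ at each interior point $v$. Its \emph{vertices} are the interior points with $\omega(v)>0$. Its star unfolding cuts, for each vertex $v$, an arbitrarily chosen shortest path $\sp(v)$ to $\partial M$.

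Let $K$ be a planar convex polygon, possibly a segment. We say $M$ \emph{fits around} $K$ if $\partial M$ and $\partial K$ can be identified, preserving length, so that the two angles at each point sum to at most $2\pi$. Appendix~1 lists the main symbols.

\section{Example of Star Unfolding}

Slice a regular tetrahedron parallel to its base. The section $Q$ is a convex curve with three corners, each of angle $\frac43\pi$ toward the base, so it is not a quasigeodesic loop. The half $M$ containing the base fits around an equilateral triangle $K$. The shortest paths from the base vertices follow the lateral edges, and the star unfolding of $M$ is a triangle with its corners clipped. Each base vertex has curvature $\pi$, so its sector is a half-disk. The three half-disks sit on the outside of the unfolding.

For a second example, cut $\P$ along any quasigeodesic arc. The resulting disk fits around a segment of the same length. The arc may wind many times around $\P$, so that its two banks face each other across a long thin strip.

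\paragraph{Plan.}
The proof has four steps.
\begin{enumerate}
\item Replace the convex side of $Q$ by a planar polygon $K$.
\item Insert sectors into the cuts of $M$, obtaining a union of round disks centered on a tree.
\item Confine each branch of curvature at most $2\pi$ to a half-plane.
\item Show that an overlap would force such a branch to cross a certain curve, its fence, and that this cannot happen.
\end{enumerate}

\section{Flattening the Convex Side}

\begin{lemma}\label{lem:fan}
Let $Y$ be a polyhedral disk whose boundary angles are at most $\pi$, except possibly at one point $x$, where the angle is less than $2\pi$. There is a closed planar polygon of total turn $2\pi$, matched to $\partial Y$ by arc length, whose angle at each point is at most that of $Y$. Any side of $Y$ that is a shortest path from $x$ remains straight. If the angle at $x$ is also at most $\pi$, the polygon is convex.
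\end{lemma}
\begin{proof}
Shortest paths in $Y$ from $x$ pass through no vertex, bend nowhere, and have finitely many combinatorial types. So $\partial Y$ splits into finitely many segments, each the base of a flat, possibly degenerate, triangle swept out by shortest paths from $x$. These triangles do not overlap in $Y$, and consecutive ones have adjacent sides of equal length. Lay them side by side around one point of the plane. Each angle of the resulting polygon is a sum of triangle angles that occupy disjoint parts of the corresponding angle of $Y$.
\end{proof}

Applying the lemma to the convex side of a closed convex curve shows that the reflex side fits around a convex polygon. From now on $M$ is any polyhedral disk that fits around a convex polygon $K$.

\section{Inserting Sectors}

The paths $\sp(v)$ meet only on $\partial M$, and make angles of at least $\pi/2$ with $\partial M$ on both sides~\cite{IOV10}. Open each one and insert a circular sector with apex $v$, radius $|\sp(v)|$ and angle $\omega(v)$. The result is a flat disk $D$ containing the star unfolding. We fix a development of $D$, not yet known to be injective; coordinates and directions refer to it.

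\paragraph{Carrying $K$ around $D$.}
An \emph{element} of $K$ is a boundary point $x$ with an outer unit normal $n$. Elements are ordered counterclockwise. We write $\psi$ for the angle of $n$, and call $\psi+\pi/2$ the \emph{heading}. Angles are followed continuously, as real numbers.

Walk along $\partial D$ with $D$ on the right, holding a copy of $K$ against the boundary on the left. Along a piece of $\partial M$ the copy is at rest and the current element advances. Along the arc of a sector the current element stays the same, and the copy rotates clockwise about the apex. Where the angles of $M$ and $K$ sum to $2\pi-\omega<2\pi$, we pass the corner of $K$ and then rotate by $\omega$ about that point. This counts as an arc of radius zero. The rotations add up to $4\pi$.

\paragraph{Gates.}
The maximal round disks in $D$ cover its interior. Their centers form the cut locus of $\partial D$, a finite tree $T$ with straight and parabolic edges. Collapsing each sector onto its cut does not increase distances, so the apex $v$ is at distance $|\sp(v)|$ from $\partial D$. Hence every arc of $\partial D$ lies on a disk contained in $D$ and centered at the center of rotation. We subdivide $T$ so that the two contact points of a maximal disk pass no rotation while its center is inside an edge.

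A \emph{gate} is a point $j$ of a directed edge, other than a leaf of $T$, together with its maximal disk, of radius $r>0$. The disk touches $\partial D$ at a left and a right \emph{foot}, $x_L$ and $x_R$. At a node we distinguish the incoming and outgoing gates, whose feet are limits along their edges.

The forward arc of the gate circle between the feet is the \emph{mouth}; let $\nu$ be its angle. The \emph{branch} is the union of the gate disk and all maximal disks ahead of it. The part $\Gamma$ of $\partial D$ that runs forward from $x_L$ to $x_R$ uses an arc of $\partial K$, from an element with normal angle $\psi_L$ to one with normal angle $\psi_R=\psi_L+\tau$. By Gauss--Bonnet, the rotations along $\Gamma$ add up to
\[
\Omega=\nu+\tau .
\]
This number is constant along an edge and does not increase at a node. Reversing a gate replaces it by $4\pi-\Omega$.

\paragraph{Fences.}
Let $K_L$ be the copy of $K$ at $x_L$, so that $j=x_L+rn_L$. Let $(o,n_R)$ be the element of $K_L$ corresponding to the right foot, and put $c=o+rn_R$. The points $j\ne c$ lie on the convex curve at distance $r$ from $K_L$. So the direction $\delta$ of $c-j$ satisfies
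\begin{equation}\label{eq:delta}
\psi_L+\tfrac\pi2\le\delta\le\psi_L+\tfrac{3\pi}2,\qquad |\delta-\psi_R|\le\tfrac\pi2 .
\end{equation}
The \emph{fence} $\sigma$ of the gate is the chord from $x_L$ to $o$, followed by the ray from $o$ in direction $\delta$. We measure height perpendicular to $c-j$, turning the picture so that $c-j$ points to the left.

When we say that two curves \emph{do not cross}, they are allowed to touch or overlap. Call a ray from an element of $K$ \emph{outward} if its direction is within $\pi/2$ of the normal. Two outward rays do not cross if their directions come in the same cyclic order as their origins. By~(\ref{eq:delta}), the ray of a fence is outward.

\begin{lemma}\label{lem:fence}
\begin{enumerate}
\item[(a)] The distance from $j$ increases along $\sigma$. In particular $\sigma$ misses the open gate disk.
\item[(b)] Let $\bar\psi=(\psi_L+\psi_R)/2$. The height of $o$ above $x_L$ is $2r\cos(\delta-\bar\psi)\sin(\tau/2)$. As $j$ advances along an edge at unit speed,
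\[
\delta'=-\frac{2\cos(\delta-\bar\psi)\sin(\Omega/2)}{|c-j|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The point of $K_L$ nearest to $j$ is $x_L$, which settles the chord. Since $|o-c|=r\le|o-j|$, we have $(o-j)\cdot(c-j)>0$, which settles the ray.

(b) The points $j$ and $c$ have equal heights, and a normal of angle $\psi$ has vertical component $\sin(\delta-\psi)$. This gives the first formula. An edge of $T$ bisects the mouth. So $j$ moves in direction $\psi_L+\pi-\nu/2$, and $c$ in direction $\psi_R+\pi+\nu/2$, both at unit speed. Subtract the components perpendicular to $c-j$.
\end{proof}

\section{A Half-Plane for Each Branch}

\begin{lemma}\label{lem:half}
If $\Omega\le2\pi$, then no point of the branch outside the gate disk is lower than both $x_L$ and $o$.
\end{lemma}
\begin{proof}
Write $A=x_L$. Prolong $\Gamma$ clockwise along the gate circle through the angle $2\pi-\Omega$, to a point $Z$. The rotations along $\Gamma$ now total $2\pi$, and the copy of $K$ at $Z$ is the translate of $K_L$ by $j-c$. Thus $Z=o+j-c$ is at the height of $o$, and to its right. By~(\ref{eq:delta}), the headings of $K_L$ at $A$ and at $o$ lie in $[0,\pi]$ and $[\pi,2\pi]$ respectively. So the prolonged mouth runs from $A$ over the top of the gate circle to $Z$.

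Let $G$ be the part of the branch between the mouth and $\Gamma$. Suppose that $G$ reaches lower than both $A$ and $Z$. Call the horizontal line through its lowest point the \emph{floor}. Let $y$ be height above the floor, and let $X$ be the horizontal coordinate, \emph{increasing to the left}. The mouth has $y>0$, and every point of the branch with $y<0$ is in the gate disk.

For $z\in\Gamma$, let $\lambda(z)\in[0,2\pi]$ be the rotation from $A$ to $z$, and let $h(z)$ be the heading of $\Gamma$. It is a heading of $K_L$ in $[0,2\pi]$, minus $\lambda(z)$. At a lowest point, $\Gamma$ heads left, so $h=\pm\pi$. A reflection exchanging the roles of $A$ and $Z$ exchanges these two signs, so we may assume $h=\pi$.

Let $w$ be such a lowest point, the first one if there is a horizontal stretch of them. Then $\Gamma$ reaches $w$ along an arc, possibly of radius zero. Let $u$ be the element of $K$ that is current on this arc. Its heading in $K_L$ is $\pi+\lambda(w)=2\pi-\theta_0$, where $0\le\theta_0<\pi$. Write $u_z$ and $o_z$ for the positions of $u$ and $o$ in the copy of $K$ at $z$, and put
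\[
\theta(z)=\begin{cases}\theta_0+\lambda(z)&\text{before } w,\\
\theta_0+\lambda(z)-2\pi&\text{after } w.\end{cases}
\]
Then $\theta$ increases from $\theta_0$ to $\pi$ before $w$, and from $-\pi$ to $\theta_0$ after $w$. In the coordinates $(X,y)$, the outer normal at $u_z$ is $N=(\sin\theta,-\cos\theta)$. For $|\theta|<\pi$ define
\[
P_\theta(p)=X(p)+y(p)\tan(\theta/2),\qquad \Xi(z)=P_{\theta(z)}(u_z).
\]
Geometrically, $\Xi(z)$ is where the floor touches the circle tangent to the floor and to the element $u_z$. The rest of the argument has four parts.

\medskip\noindent\emph{1. The variation of $\Xi$.}
The function $\Xi$ changes only along arcs. On an arc with center $v$, differentiation gives
\begin{equation}\label{eq:dXi}
(1+\cos\theta)\,\frac{d\Xi}{d\lambda}=y(v)-N\cdot(v-u_z)\ \ge\ y(v)-N\cdot(v-z),
\end{equation}
the inequality by convexity of $K$. In particular $\Xi$ does not decrease on an arc whose disk stays above the floor.

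Suppose that $\Xi$ is decreasing at $z$. Let $z_0$ be the point of the floor with $X(z_0)=P_\theta(z)$. By~(\ref{eq:dXi}) the disk about $v$ reaches below the floor, and
\[
|v-z_0|^2-|v-z|^2=y(z)\sec^2(\theta/2)\,\bigl(y(v)-N\cdot(v-z)\bigr)\le0 .
\]
So the segment $z_0z$ lies in that disk, and hence in the branch. Call it the \emph{feeler} of $z$. Its lower end is a limit of points of the branch below the floor, so it is in the gate disk. Therefore the feeler leaves the gate disk at a point of the mouth, possibly $z$ itself. By continuity, the ends of an interval of decrease have feelers too.

Just before $w$ we have $\Xi=X(w)$. The first rotation after $w$ has its disk tangent to the floor from above, with $X(v)\ge X(w)$. As this rotation begins, $\Xi$ tends to $2X(v)-X(w)\ge X(w)$, and during it $\Xi$ does not decrease.

Let $a$ be the first point before $w$ at which $\Xi$ is minimal on that part of $\Gamma$. Let $b$ be the last point after $w$ at which $\Xi$ is maximal on that part. Then
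\begin{equation}\label{eq:ab}
\Xi(a)\le X(w)\le\Xi(b).
\end{equation}
Either $a=A$, or $a$ has a feeler and $\theta(a)>\theta_0$. Either $b=Z$, or $b$ has a feeler and $\theta(b)<\theta_0$. Put
\[
\xi_a=\begin{cases}P_{\theta_0}(o)& a=A,\\ P_{\theta(a)}(a)&a\ne A,\end{cases}
\qquad \xi_b=P_{\theta(b)}(b).
\]
We shall find $\Lambda$ with $\Xi(a)\ge\xi_a+\Lambda$ and $\Xi(b)\le\xi_b+\Lambda$, and prove that $\xi_b<\xi_a$. This contradicts~(\ref{eq:ab}).

\medskip\noindent\emph{2. The bound at $b$.}
On the arc of $\partial K$ from $u$ to $o$, let $\kappa\in[0,\theta_0]$ be the turn from $u$. For a point $p$ of that arc, in any copy,
\begin{equation}\label{eq:int}
P_\theta(u_z)-P_\theta(p_z)=\int_u^p\bigl(\cos\kappa+\sin\kappa\,\tan(\theta/2)\bigr)\,ds .
\end{equation}
The integrand is nondecreasing in $\theta$. At $\theta=\theta_0$ it equals $\cos(\kappa-\theta_0/2)/\cos(\theta_0/2)$, which is nonnegative. Let $\Lambda$ be the integral from $u$ to $o$ at $\theta=\theta_0$. The current element at $b$ lies between $u$ and $o$, and $\theta(b)\le\theta_0$. Hence $\Xi(b)\le\xi_b+\Lambda$.

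\medskip\noindent\emph{3. The bound at $a$.}
With $\theta=\theta(a)\ge\theta_0$, equation~(\ref{eq:int}) gives $\Xi(a)\ge P_\theta(o_a)+\Lambda$. If $a=A$ we are done. Otherwise we need $P_\theta(o_a)\ge P_\theta(a)$.

The feeler of $a$ rises in direction $g=\pi/2-\theta/2$, and meets $\Gamma$ from its right. So $g-\pi<h(a)<g$ modulo $2\pi$. The same holds for the heading of the mouth at the point $e$ where the feeler leaves it. That heading is in $[-\pi,\pi]$, so at $e$ the inequalities hold as real numbers. Apply Gauss--Bonnet to the flat region bounded by the radius $jA$, the part of $\Gamma$ from $A$ to $a$, the feeler from $a$ to $e$, and the radius $ej$. It shows that they hold as real numbers at $a$ too.

By convexity, the direction of the chord from $a$ to $o_a$ is at most $h(a)+\pi\le g+\pi$. It is at least the heading at $o_a$ minus $\pi$, and so at least $(2\pi-\theta)-\pi\ge g$. These are exactly the directions in which $P_\theta$ does not decrease. Hence $\Xi(a)\ge\xi_a+\Lambda$.

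\medskip\noindent\emph{4. Proof that $\xi_b<\xi_a$.}
There are four cases.
\begin{enumerate}
\item[(i)] $a=A$ and $b=Z$. Then $\xi_a-\xi_b=|c-j|>0$.

\item[(ii)] $a\ne A$ and $b=Z$. The feeler of $a$ starts in the gate disk, at the floor, and leaves it at a point of the mouth no later than $Z$. So $Z$ is weakly to the right of the line of the feeler. Thus $\xi_b=P_{\theta_0}(Z)<P_{\theta(a)}(Z)\le\xi_a$.

\item[(iii)] $a=A$ and $b\ne Z$. Suppose $\xi_b\ge\xi_a$. Since $\theta(b)<\theta_0$, every point of the feeler of $b$ with $0<y\le y(o)$ is strictly to the left of $o$. By Lemma~\ref{lem:fence}(a), the gate disk contains no such point at the height of $o$. So the feeler leaves through a point of the mouth lower than $o$. Any such point of the mouth lies weakly to the right of the chord $Ao$. Moreover $X(A)\le X(o)$, because $A$ and $o$ are on opposite sides of the perpendicular bisector of $jc$. So this point is not to the left of $o$, a contradiction.

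\item[(iv)] $a\ne A$ and $b\ne Z$. Suppose $\xi_b\ge\xi_a$. Since $\theta(b)<\theta(a)$, above the floor the feeler of $b$ lies strictly to the left of the line of the feeler of $a$. So it meets the mouth at an earlier point, although it ends at a later point of $\Gamma$. Then the two feelers must cross in $G$, a contradiction.
\end{enumerate}
\end{proof}

The proof took place in the flat surface $D$. It did not assume that the branch develops injectively.

\section{Passing a Node}

At a node of $T$ the left foot may jump, skipping part of $\partial D$. The next lemma reduces the effect of everything skipped to two rotations. In this section $(x_i,n_i)$ are elements of one fixed copy of $K$, with normal angles $\psi_i$, and $c_i=x_i+rn_i$.

\begin{lemma}\label{lem:node}
Let a maximal disk with center $j=c_1$ and radius $r$ touch $\partial D$ at the element $(x_1,n_1)$, and later at the element corresponding to $(x_2,n_2)$. Let $\nu$ be the angle at $j$ between the contacts, $\tau=\psi_2-\psi_1$, and suppose $\Omega=\nu+\tau\le\pi$.

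Then the copy of $K$ at the second contact is obtained from the first by two clockwise rotations. The first, through an angle $\Omega^*\in[\tau,\Omega]$ about a point $m$ of the chord $x_1x_2$, takes $c_2$ to $c_1$. The second is through $\Omega-\Omega^*$ about $j$.
\end{lemma}
\begin{proof}
Let $\ell=|x_1x_2|$. If $\ell=0$, take $m=x_1$ and $\Omega^*=\tau$. Otherwise let $\alpha_i$ be the angle between the chord and the tangent at $(x_i,n_i)$, so that $\alpha_1+\alpha_2=\tau$. We claim
\begin{equation}\label{eq:chord}
\ell\cos(\Omega/2)\le r\sin(\Omega/2-\alpha_1)+r\sin(\Omega/2-\alpha_2).
\end{equation}
By symmetry assume $\alpha_2\le\alpha_1$, so $\alpha_2\le\pi/2$.

Take the part of $M$ cut off by the two radii, and glue to it the part of $K$ cut off by the chord. This is a polyhedral disk bounded by the two radii and the chord. Its angle is at most $\pi/2+\alpha_i$ at $x_i$, at most $\nu$ at $j$, and at most $\pi$ elsewhere. Apply Lemma~\ref{lem:fan} with $x=x_1$. The closed polygon it gives arises from the planar path $c_1x_1x_2c_2$ by extra clockwise turns. These total at most $\Omega$, and none is inside the first radius.

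Project the polygon onto the direction of $x_2-x_1$ turned clockwise by $\Omega/2$. The first radius contributes $-r\sin(\Omega/2-\alpha_1)$. The chord contributes at least $\ell\cos(\Omega/2)$. The second radius contributes at least $-r\sin(\Omega/2-\alpha_2)$, because $\alpha_2\le\pi/2$. The sum is zero, which proves~(\ref{eq:chord}).

If $\Omega$ is replaced by $\tau$, the right side of~(\ref{eq:chord}) vanishes. So equality holds for some $\Omega^*\in[\tau,\Omega]$, and $\Omega^*>0$. Use the chord as the real axis, and seek $m=x_1+s$ with $s$ real. Then
\[
c_1-m=-s-ire^{-i\alpha_1},\qquad c_2-m=\ell-s-ire^{i\alpha_2}.
\]
Consider the equation $(c_1-m)e^{i\Omega^*/2}=(c_2-m)e^{-i\Omega^*/2}$. Its real part is equality in~(\ref{eq:chord}), and its imaginary part determines $s$. The point $m$ is equidistant from $c_1$ and $c_2$. It lies between $x_1$ and $x_2$, since each $x_i$ is strictly nearer to $c_i$ than to the other center.

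Finally, the true motion of $K$ also takes $c_2$ to $j$, and turns clockwise by $\Omega$. So it differs from this rotation by a rotation about $j$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $(x_i,n_i)$, $i=1,2,3$, be distinct elements in counterclockwise order. Let $R$ be a clockwise rotation through $2\gamma\le\pi$, about a point $m$ of $x_1x_2$, taking $c_2$ to $c_1$. For $i=1,2$ let $\sigma_i$ be the chord $x_ix_3$ followed by the ray from $x_3$ in the direction $\delta_i$ of $c_3-c_i$. Then $R\sigma_2$ does not cross $\sigma_1$, and lies on its clockwise side as seen from $m$.
\end{lemma}
\begin{proof}
By continuity we may assume that $x_1x_2x_3$ is a nondegenerate triangle and $0<2\gamma<\pi$. Put $m$ at the origin, with $c_1=\rho e^{-i\gamma}$ and $c_2=\rho e^{i\gamma}$. Let $\psi_0$ be the angle of the outer normal to the side $x_1x_2$, so $|\psi_0|\le\gamma$. Let $\chi\in(\psi_0+\frac\pi2,\psi_0+\frac{3\pi}2)$ be the polar angle of $x_3$. Both $c_1$ and $c_2$ are within $r$ of the line $x_1x_2$, so $\rho\cos(\gamma-|\psi_0|)\le r$. Therefore
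\begin{equation}\label{eq:chi}
\rho\cos\chi\le\rho\,|\sin\psi_0|\le\rho\sin\gamma\,\cos(\gamma-|\psi_0|)\le r\sin\gamma .
\end{equation}
Also $|\psi_3-\chi|\le\pi/2$, because $m\in K$, and $|\delta_i-\psi_3|\le\pi/2$ by~(\ref{eq:delta}). We establish
\begin{equation}\label{eq:three}
\delta_2\le\chi+\gamma+\tfrac\pi2,\qquad \delta_1\ge\chi-\gamma-\tfrac\pi2,\qquad \delta_2-2\gamma\le\delta_1 .
\end{equation}

The first inequality is immediate if $\psi_3\le\chi+\gamma$. Otherwise put $f=e^{i(\chi+\gamma)}$. By~(\ref{eq:chi}),
\[
c_3\cdot f=|x_3|\cos\gamma+r\cos(\psi_3-\chi-\gamma)\ge r\sin\gamma\ge\rho\cos\chi=c_2\cdot f ,
\]
so $\delta_2$ is within $\pi/2$ of $\chi+\gamma$. The second inequality is the mirror image of the first.

If the third fails, the segment $c_1c_2$ subtends a larger angle at $c_3$ than at $m$. These two points are on the same side of it, so $c_3$ is inside the circle through $c_1,m,c_2$. With $\zeta$ the polar angle of $c_3$, this says $|c_3|\cos\gamma<\rho\cos\zeta$. By symmetry assume $\gamma<\zeta<\pi/2$; then $\delta_2>\zeta$. The inequality can be written $(c_3-c_2)\cdot e^{i(\zeta+\gamma)}<0$. So $\delta_2>\zeta+\gamma+\pi/2$, and $\psi_3>\zeta+\gamma$. As $\zeta$ lies between $\chi$ and $\psi_3$, we get $\chi\le\zeta$. Then
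\[
r\le c_3\cdot n_3=|c_3|\cos(\psi_3-\zeta)<|c_3|\cos\gamma<\rho\cos\zeta\le\rho\cos\chi\le r,
\]
a contradiction. This proves~(\ref{eq:three}).

Now compare polar angles. On the chord of $\sigma_1$ they are at least $\chi$, and on its ray they lie between $\chi$ and $\delta_1$. On the chord of $R\sigma_2$ they are at most $\chi-2\gamma$, and on its ray they lie between $\chi-2\gamma$ and $\delta_2-2\gamma$. All of them lie in $[\psi_0+\frac\pi2-2\gamma,\ \psi_0+\frac{3\pi}2]$, an interval shorter than $2\pi$. There are three cases.
\begin{enumerate}
\item $\delta_2-2\gamma\le\chi$ and $\delta_1\ge\chi-2\gamma$. By the third inequality of~(\ref{eq:three}), a ray from $m$ separates the two curves.

\item $\delta_2-2\gamma>\chi$. Then $\delta_1>\chi$, so only the ray of $R\sigma_2$ could meet $\sigma_1$. Let $L$ be its directed line; it has $m$ on its left. The vector $x_3-Rx_3$ has direction $\chi-\gamma+\pi/2$, so $x_3$ is weakly left of $L$ by the first inequality of~(\ref{eq:three}). The directions $\delta_1$ and $\psi_0+3\pi/2$ both exceed the direction of $L$ by an amount in $[0,\pi)$. The latter is the direction of $x_1-m$. So $x_1$ and the ray of $\sigma_1$ are weakly left of $L$ too, and hence so is all of $\sigma_1$.

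\item $\delta_1<\chi-2\gamma$. This is the mirror image of Case~2.
\end{enumerate}
\end{proof}

\section{Excluding Overlap}

Suppose that two interior points of $D$ have the same image in the plane. They lie in the interiors of two maximal disks, whose centers we may take not to be leaves. Shrink the radii of all maximal disks on the path of $T$ between these centers by $\varepsilon>0$. Choose $\varepsilon$ so small that the radii stay positive and the two points stay covered.

Choose a minimal subpath, from $p$ to $p'$, whose closed shrunken disks do not develop injectively. By minimality its two end disks are externally tangent in the plane, and this is the only self-contact of the union. So one side of the union encloses a bounded \emph{pocket}. After a reflection it is the left side.

The boundary $E$ of the pocket is a simple closed curve, differentiable except for one cusp. We direct it forward along the path, from the cusp back to the cusp, with the pocket on its left. Along an edge of $T$ it runs at distance $\varepsilon$ from $K_L$. At the nodes and at the two ends it follows shrunken circles.

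The total turn of $E$, without the cusp, is $\pi$. The total turn of $K$ is $2\pi$. At a node where the left foot jumps, $E$ skips a turn $\tau$ of $K$, and turns right by $\nu$ instead. Therefore every such jump has
\begin{equation}\label{eq:budget}
\nu+\tau\le\pi ,
\end{equation}
and Lemmas~\ref{lem:node} and~\ref{lem:cross} apply to it.

\paragraph{Caught Fences.}
Extend the fence of each gate on the path backward by the radial \emph{stub} of length $\varepsilon$ from $E$ to $x_L$. The extended fence starts on $E$ and enters the pocket. Call it \emph{caught} if an initial piece of it, together with an arc of $E$ running forward from its starting point, bounds a Jordan domain $\Pi$ on the left of that arc.

We use the following principle. Suppose $\sigma$ is caught, and $\sigma'$ starts at the same or a later point of $E$, on the forward side of $\sigma$. Suppose that neither fence returns to $E$ between the two starting points, and that $\sigma'$ does not cross the part of $\sigma$ on $\partial\Pi$. Then $\sigma'$ is caught. Indeed, it starts into $\Pi$ and is unbounded, and it can leave $\Pi$ only through the later part of $E$.

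\begin{lemma}\label{lem:transfer}
At a node interior to the path, if the fence of the incoming gate is caught, then so is the fence of the outgoing gate.
\end{lemma}
\begin{proof}
Pass from one fence to the other in three steps, keeping the disk fixed. By Lemma~\ref{lem:fence}(a), none of the fences involved returns to the shrunken circle or crosses the stub of another.

First advance the left element, and apply the rotation about $m$ from Lemma~\ref{lem:node}. The foot moves forward along the circle by $\Omega^*-\tau\ge0$, and Lemma~\ref{lem:cross} allows us to use the principle.

Second, apply the rotation about $j$. The distance from $j$ increases along the fence, so it does not cross its rotated image.

Third, move the right element back along $\partial K_L$ to its outgoing position. The chord moves forward inside $K_L$. Both $o$ and $c$ retreat along convex curves, so $\delta$ does not increase, and the two outward rays do not cross.
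\end{proof}

\begin{lemma}\label{lem:free}
No gate on the path with $\Omega\le2\pi$ has a caught fence.
\end{lemma}
\begin{proof}
These gates form a final part of the path, and we argue backward from $p'$. At the last gate, the rest of $E$ lies on the shrunken circle, to which the fence does not return. Nodes are handled by Lemma~\ref{lem:transfer}.

Divide each edge into finitely many pieces, each shorter than $\varepsilon/2$, on each of which $\psi_L$ increases by less than $\pi/2$ and $\cos(\delta-\bar\psi)$ does not change sign. This is possible because the edges are piecewise algebraic. Let $\sigma$ and $\sigma'$ be the fences at the start and the end of a piece. It suffices to show that if $\sigma$ is caught, so is $\sigma'$.

The part of $E$ along the piece is inside both open gate disks, so neither fence returns to it. Both fences belong to the same copy $K_L$, and their chords span nested arcs of $\partial K_L$. The stubs are parts of outward rays, so by~(\ref{eq:delta}) neither crosses the ray of the other fence. Thus only the two rays could cross.

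If $\cos(\delta-\bar\psi)\ge0$ on the piece, then $\delta$ does not increase, by Lemma~\ref{lem:fence}(b) and $\Omega\le2\pi$. Since $o$ retreats, the rays do not cross, and the principle applies.

Otherwise $x_L$ is at least as high as $o$ at the start of the piece, again by Lemma~\ref{lem:fence}(b). By Lemma~\ref{lem:half}, all points of the branch lower than $o$ are in the gate disk. With Lemma~\ref{lem:fence}(a), this shows that the ray of $\sigma$ meets no open disk of the branch. The later part of $E$ lies in those open disks. So $\partial\Pi$ uses only the stub and chord of $\sigma$, and the principle applies again.
\end{proof}

\begin{theorem}\label{thm:main}
If a polyhedral disk $M$ fits around a convex polygon, then its star unfolding does not overlap, for any choice of the shortest paths. This remains true when all the sectors are inserted.
\end{theorem}
\begin{proof}
Otherwise we have a pocket as above. Every fence enters the pocket and is unbounded, so it returns to $E$. According to where it first does so, it is caught either for the path or for the reversed path. Note that a gate and its reverse have the same fence on the pocket side, and that Lemma~\ref{lem:free} holds for the reversed path by reflection.

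If $\Omega\le2\pi$ on the whole path, consider the first gate. The earlier part of $E$ lies on its shrunken circle. So its fence is caught in the forward direction, contrary to Lemma~\ref{lem:free}. If $\Omega>2\pi$ on the whole path, reverse the path.

In the remaining case there is a node whose incoming gate has $\Omega>2\pi$ and whose outgoing gate has $\Omega\le2\pi$. The reverse of the incoming gate has $\Omega<2\pi$, so its fence is not caught backward. Hence it is caught forward. By Lemma~\ref{lem:transfer} the outgoing fence is caught, contrary to Lemma~\ref{lem:free}.
\end{proof}

\begin{theorem}\label{thm:curves}
Let $Q$ be a simple polygonal curve on a convex polyhedral surface $\P$. Cut any one shortest path to $Q$ from each vertex not on $Q$.
\begin{enumerate}
\item[(a)] If $Q$ is a quasigeodesic arc, then cutting $Q$ unfolds $\P$ to one piece without overlap.
\item[(b)] If $Q$ is a closed convex curve, then cutting $Q$ unfolds each of its two sides to one piece without overlap.
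\item[(c)] Let $Q$ be closed, and let $s\subset Q$ be an open segment containing no vertex and no endpoint of a chosen path. If the arc $Q\setminus s$ is quasigeodesic, then cutting it unfolds $\P$ to one piece without overlap.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The surface cut along $Q$ has angles at most $\pi$ along both banks, and at most $2\pi$ at the two ends. So it fits around a segment.

(b) The reflex side fits around the polygon of Lemma~\ref{lem:fan}. The convex side fits around any convex polygon of the same perimeter.

(c) The chosen paths are also shortest paths to $Q\setminus s$, so (a) applies.
\end{proof}

Part~(a) contains the conjecture of Demaine and Lubiw. Part~(c) contains non-overlap for quasigeodesic loops: take for $s$ any sufficiently short segment ending at the loop point. It also allows two exceptional points, with arbitrary angles, provided they are the ends of $s$.

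\section{Future Work}

We have not shown that the two pieces in Theorem~\ref{thm:curves}(b) can always be joined along some segment of $Q$. The supporting-line argument of~\cite{IOV08} needs an edge of the reflex side on its convex hull, and our proof supplies no such edge. For the same reason, the extension proposed there to closed curves with two exceptional points is settled here only in the case covered by part~(c).

Some restriction on the source is necessary. A tree through all the vertices needs no further cuts, and such trees can produce overlap of any thickness~\cite{A+}. It would be interesting to know how far the condition of fitting around a convex polygon can be relaxed.

\section*{Appendix 1: Symbol Glossary}
\begin{tabular}{ll}
$M$, $K$ & a polyhedral disk, and a convex polygon it fits around\\
$D$, $T$ & $M$ with sectors inserted, and the cut locus of $\partial D$\\
$j$, $r$ & center and radius of a gate disk\\
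$x_L$, $x_R$, $\Gamma$ & the feet, and the part of $\partial D$ ahead of them\\
$\nu$, $\tau$, $\Omega$ & mouth angle, turn of $K$ along $\Gamma$, and their sum\\
$K_L$ & the copy of $K$ at the left foot\\
$o$, $c$ & the right foot and the gate center, transferred to $K_L$\\
$\sigma$, $\delta$ & the fence, and the direction of its ray\\
$E$, $\varepsilon$ & boundary of the pocket, and the amount of shrinking
\end{tabular}

\end{document}
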